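# Tail and ensemble averages of the transmission through a disordered lasing medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large-length statistics of the transmittance $t$ of a disordered tight-binding chain of $N$ sites with uniform gain are derived at arbitrary disorder and gain, without the random phase approximation. The tail is fixed by the absorbing chain with the same disorder, whose transmittance is $t_a$. The quantity $x\,\mathrm{Prob}(t>x)$ rises linearly in $\ln x$ between $x=e^{-\ell N}$ and $x=e^{\ell N}$, and then saturates at $2\ell Np_0^2\langle t_a\rangle$. The constants $\ell$ and $p_0$ are expressed through a transfer operator. Below the onset of this ramp, gain and absorption have the same large-deviation exponents. The average of $t$ over $e^{\kappa N}$ samples has stable fluctuations, whose index increases with $\kappa$ and freezes at one. When $p_0>0$ this average is exponentially small for every $\kappa$, although the true mean is infinite.

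---

Wave transport through random media with coherent gain has long been studied as a model of random lasing. Pradhan and Kumar [1] found the stationary distribution of the reflectance in the random phase approximation (RPA). Zhang [2] and Paasschens, Misirpashaev and Beenakker [3] showed that gain and absorption of equal strength produce the same localization length. This duality describes typical samples, for which $\ln t$ is asymptotically Gaussian.

Rare samples are less well understood. Within the RPA, Freilikher, Pustilnik and Yurkevich [4] showed that the density of $t$ falls as $t^{-2}$ when $t\to\infty$ at fixed length, so that $\langle t\rangle=\infty$. They also found that moments of order below one obey the duality. Joshi and Jayannavar [5] simulated the lattice model with $10^4$ samples. They found $t$ to be non-self-averaging, saw no strongly transmitting long samples, and concluded that $\langle t\rangle$ is finite. Later work on this model treated the ordered chain, weak disorder and the mean of $\ln t$ [6]. Recently the density of resonances has been related to the reflectance of an absorbing sample [7]. None of these works determines where the power-law tail of $t$ begins, its shape and weight in a long chain, or the value that a finite ensemble returns for $\langle t\rangle$.

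Our objective is to settle these three questions for the model of Ref. [5]. The main result is Theorem 1, an asymptotic formula for the tail which is uniform in the threshold. Theorem 2 covers smaller values of $t$. It uses the Bahadur–Rao method, which Ref. [8] developed for entries of real random matrix products, with lower tails treated for small negative exponents. Theorem 3 gives the law of a finite ensemble average. It follows the pattern known for sums of random exponentials [9], except that the Gaussian regime found there for large ensembles never appears.

We consider the equation

$$\psi_{n+1}+\psi_{n-1}+(\epsilon_n-i\eta)\psi_n=E\psi_n,\qquad 1\le n\le N, \tag{1}$$

with perfect leads on both sides, $\eta>0$, $E=2\cos k$ and $0<k<\pi$. The $\epsilon_n$ are independent, with a common bounded density $p$ of bounded support. Ref. [5] uses the box density on $[-W/2,W/2]$. Put

$$s=\sin k,\qquad \omega=e^{ik},\qquad z_n=E-\epsilon_n+i\eta .$$

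Let $D(u)$ be the tridiagonal determinant with diagonal $z_1-u,z_2,\dots,z_{N-1},z_N-u$ and off-diagonal entries $-1$. Matching to the leads gives

$$t=\frac{4s^2}{|D(\omega)|^2},\qquad t_a=\frac{4s^2}{|D(\bar\omega)|^2}, \tag{2}$$

where $t_a$ belongs to the absorbing chain, $\eta\to-\eta$. As in Refs. [1–5], $t$ refers to the stationary linear scattering problem. All limits are $N\to\infty$ with $E$, $\eta$ and $p$ fixed, and $c,C$ denote positive constants independent of $N$.

The results involve the random map $f(w)=1/(E-\epsilon+i\eta-w)$ on the half-disc

$$\Omega=\{\operatorname{Im}w\le0,\ |w|\le R\},\qquad R=2+1/\eta,$$

and the transfer operator

$$(T_q\varphi)(w)=\big\langle |f(w)|^{2q}\varphi(f(w))\big\rangle . \tag{3}$$

We show below that for real $q$ it has a leading eigenvalue $e^{\Lambda(q)}$ with a probability eigenmeasure $\nu_q$. We also show that $\Lambda$ is decreasing and strictly convex, and that $\langle t_a^q\rangle\sim C_qe^{N\Lambda(q)}$. We write

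$$\ell=-\Lambda'(1)>0,\qquad \sigma_q^2=\Lambda''(q).$$

The operator $T_1^2$ has an explicit kernel. Put $y=\eta-\operatorname{Im}w$, $y'=\operatorname{Im}(1/v)-\eta$ and $\gamma=\sqrt{1/(yy')-1}$. Then

$$K(w,v)=\frac{1}{2|v|^2yy'\gamma}\sum_\pm p(E-\operatorname{Re}w\mp y\gamma)\;p\big(E-\operatorname{Re}(1/v)\mp y'\gamma\big) \tag{4}$$

for $0<yy'<1$, and $K=0$ otherwise. Define

$$p_0=\pi e^{-2\Lambda(1)}\,\frac{\int K(w,\bar\omega)\,d\nu_1(w)}{\int|w-\omega|^{-2}\,d\nu_1(w)} . \tag{5}$$

Physically, $p_0$ is the density at zero of the reflectance of a long absorbing chain, when samples are weighted by $t_a$. Only the definition (5) is used in the proofs.

**Theorem 1.** *Let $\Phi(u)=\min\{(u+\ell)_+,\,2\ell\}$. Then*

$$\sup_{x>0}\left|\frac{x\,\mathrm{Prob}(t>x)}{N\langle t_a\rangle}-p_0^2\,\Phi\!\Big(\frac{\ln x}{N}\Big)\right|\longrightarrow0 . \tag{6}$$

*If $\eta\ge s$, then $p_0=0$. For box disorder and $\eta<s$, one has $p_0>0$ whenever*

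$$\frac W2>(s+\eta)\sqrt{\frac1{s^2-\eta^2}-1}-|\cos k| . \tag{7}$$

At the band centre, (7) reads $W>2\eta\sqrt{(1+\eta)/(1-\eta)}$. It holds at $W=1$, $\eta=0.1$, the point at which Ref. [5] studied the fluctuations of $t$.

When $p_0>0$, the heavy tail therefore starts at an exponentially *small* transmittance. For every fixed $\delta>0$, uniformly in the stated ranges,

$$\mathrm{Prob}(t>x)\sim \frac{p_0^2\langle t_a\rangle}{x}\times\begin{cases}\ell N+\ln x,& e^{-(\ell-\delta)N}\le x\le e^{\ell N},\\[2pt] 2\ell N,& x\ge e^{\ell N}.\end{cases}$$

A pure $1/x$ tail is reached only at $x\approx e^{\ell N}$. The true mean is infinite for all large $N$, as in the RPA, but the probability of net amplification is only $\mathrm{Prob}(t>1)\sim p_0^2\,\ell N\langle t_a\rangle$.

**Theorem 2.** *For every real $q<1$,*

$$\frac{\langle t^q\rangle}{\langle t_a^q\rangle}\longrightarrow\left(\frac{\int|w-\bar\omega|^{-2q}\,d\nu_q}{\int|w-\omega|^{-2q}\,d\nu_q}\right)^{2}\in(0,\infty). \tag{8}$$

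*If $0<q<1$ and $\ln x=N\Lambda'(q)+o(\sqrt N)$, then*

$$\mathrm{Prob}(t>x)\sim\frac{\langle t^q\rangle\,x^{-q}}{|q|\,\sigma_q\sqrt{2\pi N}} . \tag{9}$$

*For $q<0$ the same formula gives $\mathrm{Prob}(t<x)$.*

For $p_0>0$ and $u>\Lambda'(0)$, the two theorems give

$$-\frac1N\ln\mathrm{Prob}(t>e^{Nu})\to\sup_{0\le q\le1}\,[qu-\Lambda(q)].$$

For the absorbing chain the supremum runs over all $q\ge0$. The duality of Ref. [3] thus extends to large deviations up to $u=-\ell$ and fails beyond it.

Next, let $t_1,\dots,t_M$ come from $M=\lfloor e^{\kappa N}\rfloor$ independent samples, and let $\bar t$ be their average. Put $\kappa_1=-\ell-\Lambda(1)$, which is positive by strict convexity.

**Theorem 3.** *(a) For $0<\kappa<\kappa_1$, let $q\in(0,1)$ solve $q\Lambda'(q)-\Lambda(q)=\kappa$, and put $b_N^q=M\langle t^q\rangle/(q\sigma_q\sqrt{2\pi N})$. Then $M\bar t/b_N$ converges in law to the positive stable variable with Laplace transform $\exp[-\Gamma(1-q)\zeta^q]$.*

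*(b) For $\kappa>\kappa_1$ and $p_0>0$, put $d=\kappa-\kappa_1$. Then, in probability,*

$$\frac{\bar t}{N^2\langle t_a\rangle}\longrightarrow p_0^2\times\begin{cases}d^2/2,& d\le2\ell,\\[2pt] 2\ell(d-\ell),& d\ge2\ell.\end{cases} \tag{10}$$

*Moreover, with $b_N=p_0^2MN\langle t_a\rangle\min(d,2\ell)$, the variable $M\big(\bar t-\langle t\,\mathbf 1_{t\le b_N}\rangle\big)/b_N$ converges to the stable law of index one with Lévy measure $x^{-2}dx$ on $x>0$.*

We now turn to the proofs. The plan is to separate six sites at each end of the chain. The middle part carries the exponential dependence on $N$, and the end blocks decide whether the sample is resonant.

We begin with the middle part. For $w\in\Omega$ we have $\eta\le|z-w|\le C$. Hence all the maps $f$ send $\Omega$ into one compact subset $\Omega_0$ of its interior. Also

$$|f'(w)|=|f(w)|^2=\frac{|\operatorname{Im}f(w)|}{\eta+|\operatorname{Im}w|}.$$

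For $F_n=f_1\circ\dots\circ f_n$, where $f_j$ uses $\epsilon_j$, the product of derivatives telescopes and gives

$$|F_n'(w)|\le\eta^{-2}\vartheta^{\,n-1},\qquad\vartheta=R/(R+\eta)<1 . \tag{11}$$

Take a block of $n$ sites without leads. Let $\Delta$ be its determinant and $G$ its inverse matrix. Gaussian elimination gives

$$a\equiv G_{11}=F_n(0),\qquad b\equiv G_{nn}=f_n\circ\dots\circ f_1(0),\qquad g\equiv G_{1n}=1/\Delta,$$

and $g^2=F_n'(0)$. Thus $a,b\in\Omega_0$ and $c^n\le|g|^2\le C\vartheta^n$. Subtracting $u$ and $v$ from the two corner entries changes the determinant to

$$\Delta\,\big[(1-ua)(1-vb)-uvg^2\big]. \tag{12}$$

Write $S=\ln|g|^2$. A subscript $q$ on an average or a probability refers to the normalized ensemble with weight $|g|^{2q}$.

**Lemma 1.** *Let $q$ be real.*

*(i) On Lipschitz functions, $T_q$ has a simple eigenvalue $e^{\Lambda(q)}$, with eigenfunction $h_q>0$ and probability eigenmeasure $\nu_q$. The rest of its spectrum lies in a smaller disc. The function $\Lambda$ is analytic, with $\Lambda'<0<\Lambda''$.*

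*(ii) $\langle|g|^{2q}\rangle\sim c_qe^{n\Lambda(q)}$ with $c_q>0$. In the weighted ensemble, $(a,b)$ converges in law to $\nu_q\otimes\nu_q$, and $S/n\to\Lambda'(q)$ in probability.*

*(iii) $\sup_\tau\mathrm{Prob}_q(\tau\le S\le\tau+1)\le C/\sqrt n$. If $\Xi$ is continuous with compact support and $\tau_n=n\Lambda'(q)+o(\sqrt n)$, then*

$$\sigma_q\sqrt{2\pi n}\,\big\langle\Xi(a,b,S-\tau_n)\big\rangle_q\to\int\Xi(a,b,\tau)\,d\nu_q(a)\,d\nu_q(b)\,d\tau .$$

*Proof.* We have $T_q^n\varphi(w)=\langle|F_n'(w)|^q\varphi(F_n(w))\rangle$. By (11), $\ln|F_n'|$ is Lipschitz uniformly in $n$. So $T_q^n$ maps the cone of positive functions with $\mathrm{Lip}(\ln\varphi)\le A$ into the cone with constant $C+C\vartheta^nA$. This constant is below $A/2$ for large $A$ and $n$. Birkhoff's contraction theorem [10] gives the spectral gap, and perturbation theory gives analyticity near the real axis. We normalize $\nu_q(h_q)=1$.

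The support of $\nu_q$ is invariant under every map $f$ with $\epsilon\in\operatorname{supp}p$. By (11) it contains the fixed point of every composition of such maps. The fixed point $m(\epsilon)$ of a single map satisfies $m+1/m=E-\epsilon+i\eta$. A level set of $|m|$ corresponds to an ellipse, which meets a horizontal line at most twice. Hence

$$|m(\epsilon)|\ \text{ takes uncountably many values on }\operatorname{supp}p. \tag{$*$}$$

Put $\mathcal G=\partial_q\ln h_q$. Differentiating $T_qh_q=e^{\Lambda}h_q$ twice and integrating against $\nu_q$ gives

$$\Lambda''=e^{-\Lambda}\!\int\!\Big\langle|f|^{2q}h_q(f)\,\big[\ln|f|^2+\mathcal G(f)-\mathcal G(w)-\Lambda'\big]^2\Big\rangle\,d\nu_q(w),\qquad f=f(w).$$

If this vanished, the bracket would vanish at every fixed point $m(\epsilon)$, contrary to $(*)$. So $\Lambda''>0$.

For (ii), let $H$ be Lipschitz and let $B$ be a bounded function of the last $j$ site energies. With $\tilde F=f_{n-j+1}\circ\dots\circ f_n$,

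$$\big\langle|g|^{2q}H(a)B\big\rangle=\big\langle B\,|\tilde F'(0)|^q\,(T_q^{\,n-j}H)(\tilde F(0))\big\rangle . \tag{13}$$

The spectral gap gives the asymptotics of $\langle|g|^{2q}\rangle$. It also gives $\langle H(a)B\rangle_q\to\nu_q(H)\lim\langle B\rangle_q$. By (11), $b$ is within $C\vartheta^j$ of a function of the last $j$ sites. By reversal of the block, $b$ has the same weighted law as $a$. This proves the convergence to $\nu_q\otimes\nu_q$. Chernoff's bound and the differentiability of $\Lambda$ give $S/n\to\Lambda'(q)$, and (11) then shows $\Lambda'<0$.

For (iii), we first show that $T=T_{q+i\alpha}$ has spectral radius below $e^{\Lambda(q)}$ for real $\alpha\ne0$. By (11),

$$\mathrm{Lip}(T^n\varphi)\le Ce^{n\Lambda}\big(\vartheta^n\mathrm{Lip}\,\varphi+\|\varphi\|_\infty\big),\qquad \|T^n\varphi\|_\infty\le Ce^{n\Lambda}\|\varphi\|_\infty .$$

By the Ionescu Tulcea–Marinescu theorem [11], the radius is at most $e^\Lambda$. Equality would require a solution $\varphi\neq0$ of $T\varphi=e^{\Lambda+i\beta}\varphi$ with $\beta$ real. In that case

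$$|\varphi|\le e^{-n\Lambda}T_q^n|\varphi|\to\nu_q(|\varphi|)\,h_q .$$

Both sides have the same $\nu_q$-integral, so $|\varphi|=\nu_q(|\varphi|)h_q>0$ on $\operatorname{supp}\nu_q$. The triangle inequality in $T\varphi$ is therefore an equality there. At the fixed points this gives $|m(\epsilon)|^{2i\alpha}=e^{i\beta}$ for all $\epsilon\in\operatorname{supp}p$, again contrary to $(*)$.

Now use (13) with $q+i\alpha$ in place of $q$. For small $\alpha$,

$$\langle H(a)Be^{i\alpha S}\rangle_q=e^{n[\Lambda(q+i\alpha)-\Lambda(q)]}\big[\nu_q(H)\lim\langle B\rangle_q+O(\alpha)+o(1)\big]+O(e^{-cn}).$$

On compact sets of $\alpha$ that avoid zero, the left side is exponentially small. Fourier inversion against test functions with compactly supported transforms [11,12] gives the uniform bound, and the local limit with the factor $H(a)B$. The uniform bound allows us to let $j\to\infty$, which completes the proof. ∎

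Applying (12) to the whole chain gives

$$t_a=\frac{4s^2|g|^2}{|(a-\omega)(b-\omega)-g^2|^2}.$$

Since $|a-\omega|,|b-\omega|\ge s$, Lemma 1 yields

$$\langle t_a^q\rangle\sim(4s^2)^q\,c_q\,e^{N\Lambda(q)}\Big(\int|w-\omega|^{-2q}d\nu_q\Big)^2 . \tag{14}$$

For the amplifying chain the corresponding denominator can vanish, and this is where the end blocks are needed. From now on $a,b,g$ refer to the middle $n=N-12$ sites.

Let $d_j$ be the determinant of the first $j$ sites with $z_1-\omega$ in the corner, so that $d_j=z_jd_{j-1}-d_{j-2}$, $d_0=1$ and $d_{-1}=\omega$. The ratios $U_j=d_j/d_{j-1}$ obey $U_{j+1}=z_{j+1}-1/U_j$. Put

$$P_L=d_5=U_1\cdots U_5,\qquad U_L=U_6,\qquad X_L=d_6-ad_5=P_L(U_L-a).$$

Define $P_R$, $U_R$ and $X_R=P_R(U_R-b)$ in the same way from the right end. The pairs $(P_L,U_L)$ and $(P_R,U_R)$ are identically distributed, and are independent of each other and of the middle block. Eliminating the end blocks and using (12), we obtain the exact formula

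$$t=\frac{4s^2|g|^2}{|X_LX_R-P_LP_R\,g^2|^2}. \tag{15}$$

The transfer matrices are bounded and unimodular, so

$$c\le|d_5|+|d_6|\le C . \tag{16}$$

In particular $c\le|P_L|\le C$ whenever $U_L\in\Omega$.

**Lemma 2.** *For every continuous function $\chi$ on $(0,\infty)$, the measure $\langle\chi(|P_L|^{-2});\,U_L\in\cdot\,\rangle$ has a bounded continuous density on $\Omega$. For the weight $|P_L|^{-2}$ this density is $\phi=T_1^4K(\cdot,\bar\omega)$.*

*Proof.* We first derive (4). Put $u=f_2(w)$ and $v=f_1(u)$, and let $\xi=E-\epsilon_2-\operatorname{Re}w$. Then

$$y'=\frac{y}{\xi^2+y^2},\qquad\operatorname{Re}(1/v)=E-\epsilon_1-\operatorname{Re}u .$$

Hence $\xi=\pm y\gamma$, $\operatorname{Re}u=\pm y'\gamma$ and $|u|^2=y'/y$. The Jacobian of $(\epsilon_1,\epsilon_2)\mapsto1/v$ is $2\gamma y'^2$. Including the weight $|uv|^2$ and the relation $d^2(1/v)=|v|^{-4}d^2v$, we get $T_1^2\varphi(w)=\int K(w,v)\varphi(v)\,d^2v$.

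Where $K\ne0$, we have $v\in\Omega_0$, the variables $y$ and $y'$ lie in a compact subset of $(0,\infty)$, and $K\le C(1-yy')^{-1/2}$. So $K$ has bounded $L^{3/2}$ norm in either variable, uniformly in the other. Young's inequality for integral operators [13] shows that it maps $L^{3/2}$ to $L^3$, and $L^3$ to bounded functions. The same holds for every $T_{q}^2$, whose kernel is at most $CK$.

Let $\phi_j$ be the density on $\Omega$ of $\langle|U_1\cdots U_{j-1}|^{-2q};U_j\in\cdot\,\rangle$. The change of variables just used, applied to $(\epsilon_1,\epsilon_2)\mapsto U_2$, gives

$$\phi_2(w)=(y/y')^{q-1}K(w,\bar\omega),\qquad y'=s-\eta .$$

This function lies in $L^{3/2}$. It is zero for $\eta\ge s$, because $U_2$ is then in the upper half-plane.

Since $U_{j+1}=w$ means $U_j=f_{j+1}(w)$, and $|f'|^2=|f|^4$, we have $\phi_{j+1}=T_{2-q}\phi_j$. Hence $\phi_4\in L^3$ and $\phi_6$ is bounded. The operator $T_{2-q}$ preserves continuity. Approximating $\phi_4$ in $L^3$ by continuous functions therefore shows that $\phi_6$ is continuous.

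This proves the lemma for powers of $|P_L|^{-2}$. By (16), a general $\chi$ can be approximated uniformly by polynomials on the relevant interval. The densities then converge uniformly, since the density for $q=0$ is bounded. ∎

For fixed $a,b,g$ and $\rho>0$, define

$$\Pi(a,b,g;\rho)=\mathrm{Prob}\big(|X_LX_R-P_LP_Rg^2|^2<\rho\big),\qquad L=\ln_+\frac1{\max(\rho,|g|^4)} .$$

The next lemma is the central estimate. Its logarithm arises because the smallness of a product can be shared between its two factors on any scale. These factors correspond to the two reflection amplitudes in the duality relation of Ref. [3].

**Lemma 3.** *There is $g_0>0$ such that, for every $\delta>0$, all $a,b\in\Omega_0$, all $|g|\le g_0$ and all $\rho>0$,*

$$\Big|\frac{\Pi}{\pi^2\rho}-\phi(a)\phi(b)L\Big|\le\delta L+C_\delta . \tag{17}$$

*Proof.* Choose a compact neighbourhood $\Omega_1$ of $\Omega_0$ in the interior of $\Omega$. Choose also a continuous cutoff $0\le\chi_0\le1$ that equals one on $\Omega_1$ and is supported in the interior of $\Omega$.

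We have $|X_L|=|P_L||U_L-a|$, and (16) gives $|X_L|\ge c-C|P_L|$. Together these show that $|X_L|\ge c_1>0$ whenever $U_L\notin\Omega_1$. The same holds on the right.

Take $g_0$ and $\rho_0$ so small that, for $\rho<\rho_0$, the event defining $\Pi$ forces $|X_LX_R|<c_1^2$. For $\rho\ge\rho_0$ the bound (17) is trivial, so let $\rho<\rho_0$.

Suppose that the event occurs with $U_L\notin\Omega_1$. Then $U_R\in\Omega_1$. Dividing by $X_LP_R$ shows that $U_R$ lies in a disc of radius $C\sqrt\rho$ centred at $b+P_Lg^2/X_L$. This centre is independent of the right block, so Lemma 2 bounds the probability by $C\rho$. The other side is symmetric. We may therefore insert the factor $\chi_0(U_L)\chi_0(U_R)$ at a cost $O(\rho)$.

Now take a finite continuous partition of unity $\chi_i$ on the range of $|P_L|^{-2}$ for $U_L\in\Omega$, with $\chi_i$ supported in $[\mu_i,(1+\delta)\mu_i]$. Let $\varphi_i$ be the density of $U_L$ with weight $\chi_i\chi_0$. By Lemma 2 it is continuous and compactly supported. On $\Omega_0$,

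$$\sum_i\mu_i\varphi_i\le\phi\le(1+\delta)\sum_i\mu_i\varphi_i . \tag{18}$$

In the term $(i,j)$, the product $\xi=(U_L-a)(U_R-b)$ has density

$$J(\xi)=\int\varphi_i(a+v)\,\varphi_j(b+\xi/v)\,\frac{d^2v}{|v|^2}.$$

The integral runs over $|\xi|/C\le|v|\le C$. For a small fixed $\varepsilon$, on the annulus $|\xi|/\varepsilon<|v|<\varepsilon$ the two factors are uniformly close to $\varphi_i(a)$ and $\varphi_j(b)$. The remaining range contributes $O(\ln(1/\varepsilon))$. Thus, for any $\delta'>0$,

$$\big|J(\xi)-\pi\varphi_i(a)\varphi_j(b)\ln_+|\xi|^{-2}\big|\le\delta'\ln_+|\xi|^{-2}+C_{\delta'} .$$

The event defining $\Pi$ is $|\xi-g^2|^2<\rho\,|P_LP_R|^{-2}$. It lies between the events that $\xi$ belongs to the discs centred at $g^2$ with areas $\pi\rho\mu_i\mu_j$ and $(1+\delta)^2\pi\rho\mu_i\mu_j$. The mean of $\ln_+|\xi|^{-2}$ over either disc is $L+O(1)$.

Integrate $J$ over these discs, sum over $i$ and $j$, and use (18). Taking $\delta'$ small after the partition is fixed gives (17) with $C\delta$ in place of $\delta$, which is equivalent. ∎

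*Proof of Theorem 1.* By (15), $\mathrm{Prob}(t>x)=\langle\Pi(a,b,g;\rho)\rangle$ with $\rho=4s^2|g|^2/x$. For large $N$, every sample has $|g|\le g_0$. Lemma 3 gives

$$\left|\frac{x\,\mathrm{Prob}(t>x)}{4\pi^2s^2\langle|g|^2\rangle}-\big\langle\phi(a)\phi(b)L\big\rangle_1\right|\le\delta\langle L\rangle_1+C_\delta .$$

Put $u=N^{-1}\ln x$ and $\ell_N=-S/N$. The variable $\ell_N$ is bounded, and

$$L/N=\min\{(u+\ell_N)_+,\,2\ell_N\}+O(1/N).$$

Hence $L\le CN$ and $|L/N-\Phi(u)|\le2|\ell_N-\ell|+C/N$, uniformly in $x$. Apply Lemma 1(ii) at $q=1$ and then let $\delta\to0$. Uniformly in $x$,

$$\frac{x\,\mathrm{Prob}(t>x)}{N}=4\pi^2s^2c_1e^{(N-12)\Lambda(1)}\big[\nu_1(\phi)^2\,\Phi(u)+o(1)\big],$$

where $c_1$ is now the constant $c_q$ of Lemma 1 at $q=1$. By Lemma 2, $\nu_1(\phi)=e^{4\Lambda(1)}\int K(w,\bar\omega)\,d\nu_1(w)$. Dividing by (14) gives (6), with $p_0$ as in (5).

If $\eta\ge s$, then $K(\cdot,\bar\omega)=0$ and so $p_0=0$.

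Now suppose that $\eta<s$ and that (7) holds. At $w=v=\bar\omega$ we have $y=s+\eta$, $y'=s-\eta$ and $\gamma\ge|\cos k|/s$. For one choice of sign, the arguments of $p$ in (4) have moduli

$$(s+\eta)\gamma-|\cos k|\qquad\text{and}\qquad\big|(s-\eta)\gamma-|\cos k|\big| .$$

The second does not exceed the first, so both are below $W/2$. Hence $K(w,\bar\omega)\ge c$ for $w$ near $\bar\omega$. The same two site energies make $\bar\omega$ a fixed point of $f_1\circ f_2$, so $\bar\omega\in\operatorname{supp}\nu_1$. Therefore $p_0>0$. ∎

*Proof of Theorem 2.* Lemma 3 implies

$$\Pi\le C\rho\,\big(1+\ln_+(1/\rho)\big). \tag{19}$$

So for $q<1$ the variables $|X_LX_R-P_LP_Rg^2|^{-2q}$ are uniformly integrable over the end blocks. Their mean is therefore continuous in $(a,b,g)$. At $g=0$ it equals $H(a)H(b)$, where $H(a)=\langle|d_6-ad_5|^{-2q}\rangle>0$.

Eliminating the six sites from right to left gives $H=T_q^6\,|\cdot-\bar\omega|^{-2q}$. By (15) and Lemma 1(ii),

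$$\langle t^q\rangle\sim(4s^2)^q\langle|g|^{2q}\rangle\,\nu_q(H)^2,\qquad\nu_q(H)=e^{6\Lambda(q)}\!\int|w-\bar\omega|^{-2q}d\nu_q .$$

Together with (14), this proves (8).

For $0<q<1$, write

$$\mathrm{Prob}(t>x)=(4s^2/x)^q\,\langle|g|^{2q}\rangle\,\langle\rho^{-q}\Pi\rangle_q,\qquad\ln\rho=S-\ln(x/4s^2).$$

By (19) and $\Pi\le1$, we have $\rho^{-q}\Pi\le Ce^{-c|\ln\rho|}$. The uniform bound of Lemma 1(iii) then gives, for all $x>0$,

$$\mathrm{Prob}(t>x)\le C\langle t^q\rangle\,x^{-q}/\sqrt N . \tag{20}$$

The variable $|X_L|^2$ is almost surely a nondegenerate quadratic polynomial in $\epsilon_6$, so $|X_LX_R|$ has no atoms. Hence $\Pi$ is jointly continuous at $g=0$. The local limit in Lemma 1(iii) now gives

$$\sigma_q\sqrt{2\pi N}\,\langle\rho^{-q}\Pi\rangle_q\to\iint d\nu_q\,d\nu_q\int_0^\infty\rho^{-q-1}\Pi(a,b,0;\rho)\,d\rho=\frac{\nu_q(H)^2}{q}.$$

This is (9). For $q<0$, repeat the argument with $1-\Pi$, which vanishes for large $\rho$. ∎

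*Proof of Theorem 3.* (a) Here $\ln b_N=N\Lambda'(q)+O(\ln N)$. By (9) and (20), $M\,\mathrm{Prob}(t>b_Nx)$ tends to $x^{-q}$ and is bounded by $Cx^{-q}$. Dominated convergence gives

$$M\big(1-\langle e^{-\zeta t/b_N}\rangle\big)=\zeta\int_0^\infty e^{-\zeta x}M\,\mathrm{Prob}(t>b_Nx)\,dx\to\Gamma(1-q)\zeta^q,$$

which proves the claim.

(b) Now $N^{-1}\ln b_N\to d-\ell$. By Theorem 1, $M\,\mathrm{Prob}(t>b_Nx)$ tends to $1/x$ and is bounded by $C/x$ for all $x$. In particular,

$$M\big\langle(t/b_N)^2\,\mathbf 1_{t\le\delta b_N}\big\rangle\le C\delta .$$

These are the conditions for convergence of a centred triangular array to the law with Lévy measure $x^{-2}dx$ and no Gaussian part [14]. The fluctuations of $\bar t$ are thus of order $b_N/M=O(N\langle t_a\rangle)$.

It remains to evaluate the centring,

$$\langle t\,\mathbf 1_{t\le b_N}\rangle=\int_0^{b_N}\mathrm{Prob}(t>x)\,dx-b_N\mathrm{Prob}(t>b_N).$$

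The last term is $O(N\langle t_a\rangle)$. The range $x<e^{N\Lambda(1)}$ contributes $O(\langle t_a\rangle)$. On the remaining range put $x=e^{Nu}$ and use (6). Since $\Lambda(1)<-\ell$, the result is

$$N^2\langle t_a\rangle\Big[p_0^2\int_{-\ell}^{d-\ell}\Phi(u)\,du+o(1)\Big],$$

which gives (10). ∎

In conclusion, we have obtained the tail of the transmittance of a long disordered lasing chain at arbitrary disorder and gain. When $p_0>0$, it consists of a dual branch shared with the absorbing chain, a ramp linear in $\ln x$, and a plateau. The results also reconcile Refs. [4] and [5]. The mean is infinite, yet every ensemble of $e^{\kappa N}$ samples returns an exponentially small average. For $\kappa<\kappa_1$ that average is dominated by a few samples. For $\kappa>\kappa_1$ it is reproducible to relative order $1/N$, but it keeps increasing with the size of the ensemble according to (10). Condition (7) is only a sufficient condition for $p_0>0$. When $p_0=0$, Theorem 1 gives only an upper bound on the tail, while Theorems 2 and 3(a) hold unchanged.

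---

[1] P. Pradhan and N. Kumar, Phys. Rev. B **50**, 9644 (1994).

[2] Z. Q. Zhang, Phys. Rev. B **52**, 7960 (1995).

[3] J. C. J. Paasschens, T. Sh. Misirpashaev and C. W. J. Beenakker, Phys. Rev. B **54**, 11887 (1996).

[4] V. Freilikher, M. Pustilnik and I. Yurkevich, Phys. Rev. B **56**, 5974 (1997).

[5] S. K. Joshi and A. M. Jayannavar, Phys. Rev. B **56**, 12038 (1997).

[6] P. K. Datta, cond-mat/9806132; X. Jiang and C. M. Soukoulis, Phys. Rev. B **59**, 6159 (1999); J. Heinrichs, cond-mat/0505555.

[7] Y. V. Fyodorov and J. Meibohm, arXiv:2511.13574; Y. V. Fyodorov, arXiv:2608.15562.

[8] H. Xiao, I. Grama and Q. Liu, arXiv:2010.00553.

[9] A. Bovier, I. Kurkova and M. Löwe, Ann. Probab. **30**, 605 (2002); G. Ben Arous, L. V. Bogachev and S. A. Molchanov, Probab. Theory Relat. Fields **132**, 579 (2005); Z. Kabluchko, arXiv:0904.4127.

[10] C. Liverani, Ann. Math. **142**, 239 (1995).

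[11] H. Hennion and L. Hervé, *Limit Theorems for Markov Chains and Stochastic Properties of Dynamical Systems by Quasi-Compactness*, Lecture Notes in Mathematics **1766** (Springer, 2001).

[12] L. Breiman, *Probability* (Addison-Wesley, 1968), Chap. 10.

[13] C. D. Sogge, *Fourier Integrals in Classical Analysis* (Cambridge University Press, 1993), Theorem 0.3.1.

[14] B. V. Gnedenko and A. N. Kolmogorov, *Limit Distributions for Sums of Independent Random Variables* (Addison-Wesley, 1954), §25.
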